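\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CH}{\mathcal H}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Absence of Embedded Eigenvalues by Irreducibility of the Harper Equation for Periodic Lattice Models at Irrational Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{KV06} the problem of embedded eigenvalues for a locally perturbed periodic lattice operator was reduced to the irreducibility of its Fermi variety. We solve the problem in a constant magnetic field of irrational flux, where there is no Fermi variety. For the square and honeycomb lattices, with real hopping amplitudes and a potential of arbitrary period, we prove that a finitely supported impurity creates no eigenvalue at any point of the spectrum. This holds for every irrational flux and includes the gap edges. The proof rests on two facts: i) the associated $q$-difference system is irreducible, apart from an explicit sublattice splitting; ii) in two dimensions a square summable Green function exists only off the spectrum. On the square lattice the result extends to impurities with sufficiently fast exponential decay, for almost every flux. It is false at flux $1/2$.
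\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{KV00,KV06} Kuchment and Vainberg studied whether a localized defect in a crystal can bind a state whose energy lies in the spectrum of the perfect crystal. The expected answer is negative; see the survey \cite{K16}. Two comments explain what is known and what changes in a magnetic field.

{\bf Irreducibility of the Fermi variety}: Let the energy lie in the interior of a band, and let the Fermi variety at this energy be irreducible. Then every eigenfunction created by a local defect has finite support \cite{KV06}, and unique continuation usually rules it out. For periodic potentials on $\Z^2$, irreducibility outside a finite set of energies goes back to \cite{GKT}. Liu \cite{L22} treated all energies and dimensions for relatively prime periods. He deduced that a superexponentially decaying impurity creates no eigenvalue in the interior of a band. Rellich type theorems for the free square and hexagonal lattices are in \cite{IM14,AIM16}, and later developments are in \cite{FLM,FL26,GL26}. If the Fermi variety is reducible, embedded eigenvalues can occur \cite{Sh14}.

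{\bf Irrational flux}: All these results concern operators that commute with a lattice of commuting translations. At irrational flux the magnetic translations do not commute, and there are no Bloch waves, bands or Fermi variety. The spectrum of the Hofstadter model \cite{H76} is then a Cantor set \cite{AJ09}, and the same is true for graphene \cite{BHJ19}. The levels that an impurity produces in the gaps have been studied, for instance in \cite{DFVR}. Whether an impurity can put a level on the Cantor set itself has, to our knowledge, remained open, even for the Hofstadter model without a periodic potential.

The present article answers this question. Theorem \ref{thm:Rellich} says that a square summable function which solves the eigenvalue equation outside a finite set, at an energy in the spectrum, has finite support. Consequently a finitely supported impurity has no embedded eigenvalue (Corollary \ref{cor:local}). The result covers the square and honeycomb lattices, all periodic potentials, all periodic nonzero real hopping amplitudes and all irrational fluxes. No condition is placed on the periods, and no energy is excluded. Periodic complex amplitudes, that is, periodic modulations of the field, are also allowed for all fluxes outside an explicit countable set. Theorem \ref{thm:exp} treats exponentially decaying impurities on the square lattice, under an arithmetic condition satisfied by almost every flux.

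\subsection{Methodological aim}

We need a substitute for the Fermi variety. Let $\CD$ be the space of finitely supported functions. The quotient $\CD/(H-\la)\CD$ is a module over the algebra of magnetic translations. At zero flux it is a sheaf supported on the Fermi curve. At irrational flux it is a $q$-difference system, and the role of the components of the curve is played by its submodules. The sources $f\in\CD$ for which $(H-\la)u=f$ has a square summable solution define such a submodule. If the module is irreducible, then either only the trivial sources have this property or all sources do. We show that the second alternative places $\la$ outside the spectrum.

The $q$-difference form of the Harper equation is familiar from its Bethe ansatz treatment \cite{WZ94,FK95}. To prove irreducibility we combine two classical devices. The first is the passage to exterior powers, which turns a subsystem into a polynomial solution \cite{vdPS}. The second is the comparison of the asymptotics at $0$ and $\infty$, which fixes the degree of such a solution \cite{APP98}.\footnote{For the Baxter equation at a root of unity this comparison fixes the degree only modulo the order of $q$; see Theorem 2 of \cite{N11}.} The main new observation is that here the two asymptotic contributions cancel, whatever the potential and the energy. The degree is therefore zero, and a subsystem of degree zero can be read off from the lattice.

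\subsection{Organization of the paper}

Section 2 defines the models and proves two facts valid at every flux. Section 3 constructs the $q$-difference representation. Section 4 contains the irreducibility theorem and its spectral consequences. Appendices A and B supply the local analysis at $0$ and $\infty$. Appendix C compares with rational flux and exhibits an embedded eigenvalue at flux $1/2$.

\section{Magnetic lattice models}

\subsection{Definitions and first properties}

We write $s=(x,y)$ for the sites of $\Z^2$, and $\delta_s$ for the standard basis of $\ell^2=\ell^2(\Z^2)$. The sublattices $\Lambda_0$ and $\Lambda_1$ consist of the sites with $x+y$ even and odd. A \emph{column} is a set of sites with fixed $x$. Let $q=e^{2\pi i\alpha}$ with $\alpha$ real, and define
\begin{equation}\label{H}
\begin{aligned}
(Hu)(x,y)={}&a(x,y)\,u(x+1,y)+\overline{a(x-1,y)}\,u(x-1,y)+V(x,y)\,u(x,y)\\
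&+q^{x}\,b(x,y)\,u(x,y+1)+q^{-x}\,\overline{b(x,y-1)}\,u(x,y-1).
\end{aligned}
\end{equation}
The functions $a,b:\Z^2\to\C$ and $V:\Z^2\to\mathbb R$ are periodic under a lattice of rank two. Passing to a sublattice, we take this lattice to be $n\Z^2$ with $n$ even. We assume that $a$ vanishes nowhere, and we consider two cases:
\begin{description}
\item[Square lattice:] $b$ vanishes nowhere.
\item[Honeycomb lattice:] $b$ is nonzero exactly on $\Lambda_0$.\footnote{This is the brick wall realization of the honeycomb lattice. The constant field has flux $\alpha$ through a square and $2\alpha$ through a hexagon.}
\end{description}
The Hofstadter model is the case $a=b=1$, $V=0$.

\begin{defn}
Let $\Gamma\subset\C^*$ be the multiplicative group generated by $-1$ and the nonzero values of $a,\bar a,b,\bar b$. The flux $\alpha$ is \emph{non-resonant} if
\begin{equation}\label{NR}
q^k\notin\Gamma\qquad\forall k\in\Z\setminus\{0\}.
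\end{equation}
\end{defn}

A non-resonant flux is irrational. If $a$ and $b$ are real, every irrational flux is non-resonant. In general \eqref{NR} excludes countably many fluxes, and it does not involve $V$.

The operator $H$ is bounded and self-adjoint. It commutes with the magnetic translations
\begin{equation}\label{S}
(S_1u)(x,y)=q^{ny}u(x+n,y),\qquad (S_2u)(x,y)=u(x,y+n).
\end{equation}
Since $a$ vanishes nowhere, the following holds for all $\la\in\C$, and it does not use periodicity:
\begin{equation}\label{width}
\parbox{0.82\textwidth}{if $g\in\CD$ is nonzero and the extreme columns of its support are $x_-\le x_+$, then those of $(H-\la)g$ are $x_--1$ and $x_++1$.}
\end{equation}

The next lemma is the standard argument of \cite{DS84}.

\begin{lem}\label{lem:noev}
The operator $H$ has no eigenvalues in $\ell^2$.
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection on $\ker(H-\la)$. It commutes with $S_1$ and $S_2$, so $\langle\delta_s,\Pi\delta_s\rangle$ is periodic in $s$. Let $\chi$ be the indicator function of $[0,L)^2$. On this box a solution of $Hu=\la u$ is determined by its values at the $6L$ sites with $x\in\{0,1\}$ and $-L\le y<2L$. Hence
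\[
\sum_{s\in[0,L)^2}\langle\delta_s,\Pi\delta_s\rangle=\operatorname{tr}\chi\Pi\chi\le\operatorname{rank}\chi\Pi\chi\le 6L .
\]
Letting $L\to\infty$ shows that the diagonal of $\Pi$ vanishes. Thus $\Pi=0$.
\end{proof}

In particular $\sigma(H)$ has no isolated points. An eigenvalue of a decaying perturbation of $H$ is called \emph{embedded} if it belongs to $\sigma(H)$.

\subsection{Square summable Green functions}

The next lemma is a finite volume criterion. It is specific to two dimensions.

\begin{lem}\label{lem:Green}
Let $\Sigma\subset\Z^2$ be periodic under $n\Z^2$. Let $T:\ell^2\to\ell^2(\Sigma)\subset\ell^2$ be bounded, commute with $S_1$ and $S_2$, and satisfy $\langle\delta_s,T\delta_{s'}\rangle=0$ for $|s-s'|_\infty>1$. If $\delta_s\in T\ell^2$ for all $s\in\Sigma$, then $T\ell^2=\ell^2(\Sigma)$.
\end{lem}
\begin{proof}
For $s$ in the finite set $\Sigma_0=\Sigma\cap[0,n)^2$, choose $u_s\in\ell^2$ with $Tu_s=\delta_s$. For $L\ge n$ let $\chi_L$ be the indicator function of $[-L,L]^2$, and put
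\[
g_s=\chi_Lu_s,\qquad r_s=\delta_s-Tg_s=[\chi_L,T]u_s\in\ell^2(\Sigma).
\]
The commutator involves only the $O(L)$ sites $s'$ with $|s'|_\infty\in\{L,L+1\}$. By the Cauchy--Schwarz inequality,
\[
\sum_{s\in\Sigma_0}\|r_s\|_{\ell^1}\le C\sqrt{L\,m_L},\qquad m_L=\sum_{s\in\Sigma_0}\ \sum_{|s'|_\infty\in\{L,L+1\}}|u_s(s')|^2,
\]
with $C$ independent of $L$. Since $\sum_L m_L<\infty$, we have $\liminf_L L\,m_L=0$. Fix $L$ so that $\sum_{s\in\Sigma_0}\|r_s\|_{\ell^1}<1$.

The vectors $S_1^jS_2^k\delta_s$, with $s\in\Sigma_0$ and $j,k\in\Z$, form an orthonormal basis of $\ell^2(\Sigma)$. Let $G$ and $E$ send such a vector to $S_1^jS_2^kg_s$ and $S_1^jS_2^kr_s$, respectively. The absolute row and column sums of $E$ are at most $\sum_{s\in\Sigma_0}\|r_s\|_{\ell^1}$, so $\|E\|<1$ by Schur's test. The same test shows that $G$ is bounded. Hence $TG=1-E$ is invertible on $\ell^2(\Sigma)$.
\end{proof}

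\section{The $q$-difference representation}

\subsection{Column representation}

Let $e_y$, with $y\in\Z/n\Z$, be the standard basis of $\C^n$. Let $\T$ be the unit circle and $R=\C[z,z^{-1}]$. We identify $u\in\ell^2$ with the sequence of its transformed columns
\[
u_x(z)=\sum_{y\in\Z}u(x,y)\,z^ye_y .
\]
This embeds $\ell^2$ in $\wt\CH=\ell^2(\Z;L^2(\T;\C^n))$, and $\CD$ in $\wt\CD=\bigoplus_{x\in\Z}R^n$. We have
\begin{equation}\label{grading}
\wt\CH=\bigoplus_{j=0}^{n-1}z^j\ell^2,\qquad \wt\CD=\bigoplus_{j=0}^{n-1}z^j\CD .
\end{equation}
Let $\wt H$ act as $H$ on each summand. Define $n\times n$ matrices by
\[
A_xe_y=a(x,y)e_y,\qquad V_xe_y=V(x,y)e_y,\qquad B_xe_{y+1}=b(x,y)e_y .
\]
Write $g|x\rangle$ for the element of $\wt\CH$ whose only nonzero column is $g$, at position $x$. Then \eqref{H} reads
\begin{equation}\label{Hcol}
\begin{gathered}
(\wt H-\la)\,g|x\rangle=A_{x-1}g\,|x-1\rangle+C_x(z)g\,|x\rangle+A_x^*g\,|x+1\rangle,\\
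C_x(z)=z^{-1}q^xB_x+V_x-\la+zq^{-x}B_x^* .
\end{gathered}
\end{equation}
In particular $\wt H$ commutes with multiplication by every bounded function of $z$. It also commutes with the operators
\[
(\tau u)_x(z)=u_{x+n}(q^nz),\qquad (\iota u)_x(z)=\Omega^{-1}u_x(\omega z),
\]
where $\omega=e^{2\pi i/n}$ and $\Omega e_y=\omega^ye_y$. On $\ell^2$ we have $S_1=\tau$ and $S_2=z^{-n}$. On the summand $z^j\ell^2$ the operator $\iota$ is the scalar $\omega^j$.

\subsection{Transfer matrices}

For $v=(g,h)$ with values in $\C^n\oplus\C^n$, put $\pi_xv=g|x\rangle+h|x+1\rangle$. The standard basis vectors of $\C^{2n}$ are thus labelled by the sites $(x,y)$ and $(x+1,y)$, with $y$ taken modulo $n$. A \emph{coordinate subspace} is the span of some of these vectors. Define $M_x\in GL_{2n}(R)$ by
\begin{equation}\label{M}
\begin{aligned}
M_x(g,h)&=\big(h-C_xA_{x-1}^{-1}g,\ -A_x^*A_{x-1}^{-1}g\big),\\
M_x^{-1}(g,h)&=\big(-A_{x-1}(A_x^*)^{-1}h,\ g-C_x(A_x^*)^{-1}h\big).
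\end{aligned}
\end{equation}
By \eqref{Hcol},
\begin{equation}\label{move}
\pi_{x-1}v-\pi_xM_xv=(\wt H-\la)\,A_{x-1}^{-1}g\,|x\rangle,\qquad v=(g,h).
\end{equation}
So every element of $\wt\CD$ can be moved to any two adjacent columns, modulo $(\wt H-\la)\wt\CD$.

\subsection{Invariant subspaces and subbundles}

\begin{defn}
A subspace $\CK$ with $(H-\la)\CD\subset\CK\subset\CD$ is \emph{invariant} if $S_1\CK=S_2\CK=\CK$.
\end{defn}

Given such a subspace, put
\[
\wt\CK=\bigoplus_{j=0}^{n-1}z^j\CK,\qquad K_x=\{v\in R^{2n}:\pi_xv\in\wt\CK\},\qquad F_x(\zeta)=\{v(\zeta):v\in K_x\},
\]
for $\zeta\in\C^*$. The space $\wt\CK$ is an $R$-module preserved by $\tau^{\pm1}$ and $\iota$. Together with \eqref{move} this gives
\begin{equation}\label{K}
\wt\CK=(\wt H-\la)\wt\CD+\pi_xK_x,\qquad K_x=M_xK_{x-1},
\end{equation}
and
\begin{equation}\label{F}
\begin{gathered}
F_x(\zeta)=M_x(\zeta)F_{x-1}(\zeta),\qquad F_x(\zeta)=F_{x+n}(q^n\zeta),\\
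F_x(\omega\zeta)=(\Omega\oplus\Omega)F_x(\zeta).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:bundle}
Let $\alpha$ be irrational. Then $r=\dim F_x(\zeta)$ is independent of $x$ and $\zeta$, and $K_x$ is a free direct summand of $R^{2n}$ of rank $r$.
\end{lem}
\begin{proof}
The dimension of $F_x(\zeta)$ equals the rank of $K_x$ outside a finite set of values of $\zeta$. By the first relation in \eqref{F}, neither the rank nor this set depends on $x$. By the second, the set is invariant under the irrational rotation $\zeta\mapsto q^n\zeta$, so it is empty. Hence the finitely generated module $R^{2n}/K_x$ has fibres of constant dimension. As $R$ is a principal ideal domain, this module is free.
\end{proof}

Assume $r>0$, and let $p_x$ be the wedge product of a basis of $K_x$. After multiplication by a power of $z$, it is a polynomial with values in $\bigwedge^r\C^{2n}$ that vanishes nowhere on $\C$. Let $D_x$ be its degree. The vector $p_x(\zeta)$ is a Pl\"ucker vector of $F_x(\zeta)$. Therefore $F_x$ extends to a subbundle of the trivial bundle over the Riemann sphere. Its fibres at $0$ and $\infty$ are given by $p_x(0)$ and by the leading coefficient of $p_x$. The units of $R$ are monomials, so \eqref{K} and \eqref{F} give
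\begin{equation}\label{pl}
\textstyle\big(\bigwedge^rM_x\big)\,p_{x-1}=c_xz^{k_x}p_x,\qquad p_0(z)=c\,p_n(q^nz),
\end{equation}
with $c_x,c\in\C^*$ and $k_x\in\Z$.

\section{Characterization of invariant subspaces and of embedded eigenvalues}

Throughout this section $\alpha$ is non-resonant.

\subsection{Degree of an invariant subbundle}

\begin{propn}\label{prop:degree}
For each $x$, the space $F_x(\zeta)$ is a coordinate subspace independent of $\zeta$.
\end{propn}
\begin{proof}
We may assume $r>0$. By Lemma \ref{lem:asymp} in Appendix \ref{app:asymp}, the fibres $F_x(\infty)$ and $F_x(0)$ are coordinate subspaces. So the leading coefficient of $p_x$ has a single nonzero coordinate $\eta_x$, and $p_x(0)$ has a single nonzero coordinate $\theta_x$.

Apply the asymptotic formula \eqref{asymp} to $p_x/(\eta_xz^{D_x})$ at $\infty$, and to $p_x/\theta_x$ at $0$. Comparison with \eqref{pl} gives
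\begin{align*}
k_x&=\varepsilon+D_{x-1}-D_x,& c_x&=\kappa_x\,q^{-x\varepsilon}\,\eta_{x-1}/\eta_x,\\
k_x&=-\varepsilon',& c_x&=\kappa'_x\,q^{x\varepsilon'}\,\theta_{x-1}/\theta_x .
\end{align*}
Here $\kappa_x,\kappa'_x\in\Gamma$, and the integers $\varepsilon,\varepsilon'$ do not depend on $x$.

It follows that $D_x-D_{x-1}=\varepsilon+\varepsilon'$. Since $D_n=D_0$ by \eqref{pl}, we get $\varepsilon+\varepsilon'=0$, and all $D_x$ have a common value $D$. The powers of $q$ in the two expressions for $c_x$ are then equal. Hence
\[
\eta_x/\theta_x\in\Gamma\cdot\eta_{x-1}/\theta_{x-1}\qquad\forall x .
\]
On the other hand, the second relation in \eqref{pl} gives $\eta_0/\theta_0=q^{nD}\eta_n/\theta_n$. Therefore $q^{nD}\in\Gamma$, and \eqref{NR} forces $D=0$. So $p_x$ is constant and $F_x(\zeta)=F_x(0)$.
\end{proof}

\subsection{Irreducibility of the Harper equation}

For $\Sigma\subset\Z^2$ let $\CD(\Sigma)$ be the span of the $\delta_s$ with $s\in\Sigma$.

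\begin{thm}\label{thm:irr}
Let $\la\in\C$ and let $\CK$ be an invariant subspace. Then one of the following holds:
\begin{itemize}
\item[a)] $\CK=(H-\la)\CD$;
\item[b)] $\CK=\CD$;
\item[c)] $\CK=(H-\la)\CD+\CD(\Lambda_j)$ for some $j\in\{0,1\}$, and $V\equiv\la$ on $\Lambda_{1-j}$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\Sigma=\{s:\delta_s\in\CK\}$. This set is periodic under $n\Z^2$. By Lemma \ref{lem:bundle} and Proposition \ref{prop:degree}, we have $K_x=R\otimes F_x$ for a coordinate subspace $F_x$. A basis vector of $\C^{2n}$ lies in $K_x$ exactly when the corresponding site lies in $\Sigma$. Taking the summand $j=0$ of \eqref{grading} in \eqref{K}, we obtain
\[
\CK=(H-\la)\CD+\CD(\Sigma).
\]

Let $s=(x-1,y)\in\Sigma$ and $s'=(x,y)$. Then $M_x(e_y,0)\in R\otimes F_x$, so every site that occurs in this vector belongs to $\Sigma$. By \eqref{M}, the following sites occur:
\begin{itemize}
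\item $(x+1,y)$;
\item $(x,y+1)$, if $b(x,y)\neq0$;
\item $(x,y-1)$, if $b(x,y-1)\ne0$;
\item $s'$ itself, if $V(s')\ne\la$.
\end{itemize}
On both lattices it follows that $\Sigma\cap\Lambda_j$ is stable under addition of $(2,0)$, and of at least one of the vectors $(1,1)$ and $(1,-1)$. By periodicity it is also stable under subtraction of these vectors. They generate $\Lambda_0$, so $\Sigma\cap\Lambda_j$ is either empty or equal to $\Lambda_j$.

The cases $\Sigma=\emptyset$ and $\Sigma=\Z^2$ are a) and b). If $\Sigma=\Lambda_j$, the last item of the list gives $V\equiv\la$ on $\Lambda_{1-j}$, which is c).
\end{proof}

{\bf Remark 1.} \ Case c) does occur. If $V\equiv\la$ on $\Lambda_{1-j}$, then $H-\la$ maps $\CD(\Lambda_{1-j})$ into $\CD(\Lambda_j)$, and the equation is triangular with respect to the two sublattices.

\subsection{Absence of embedded eigenvalues for local impurities}

\begin{thm}\label{thm:Rellich}
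Let $\la\in\sigma(H)$ and $u\in\ell^2$. If $(H-\la)u$ has finite support, then $u$ has finite support.
\end{thm}
\begin{proof}
The subspace $\CK=\CD\cap(H-\la)\ell^2$ is invariant. We exclude cases b) and c) of Theorem \ref{thm:irr}.

{\it Case b).} Lemma \ref{lem:Green}, with $T=H-\la$ and $\Sigma=\Z^2$, shows that $H-\la$ is surjective. It is injective by Lemma \ref{lem:noev}. This contradicts $\la\in\sigma(H)$.

{\it Case c).} On $\ell^2(\Lambda_j)\oplus\ell^2(\Lambda_{1-j})$ we have
\[
H-\la=\begin{pmatrix}V-\la&J\\ J^*&0\end{pmatrix}.
\]
Lemma \ref{lem:noev}, applied to the operator with the same hopping amplitudes and zero potential, shows that $J$ and $J^*$ are injective. For $s\in\Lambda_j$ there is a square summable solution of $(H-\la)(u_1,u_2)=(\delta_s,0)$. The second row gives $u_1=0$, and the first then gives $Ju_2=\delta_s$. By Lemma \ref{lem:Green}, applied to $J$ extended by zero, $J$ maps onto $\ell^2(\Lambda_j)$. Thus $J$ and $J^*$ are invertible, and so is $H-\la$. This is again a contradiction.

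Hence $\CK=(H-\la)\CD$. So $(H-\la)u=(H-\la)g$ for some $g\in\CD$, and $u=g$ by Lemma \ref{lem:noev}.
\end{proof}

\begin{cor}\label{cor:local}
Let $W:\Z^2\to\C$ have finite support. Then no point of $\sigma(H)$ is an eigenvalue of $H+W$. The same holds if finitely many values of $a$ and $b$ are also changed, provided $a$ remains nowhere zero.
\end{cor}
\begin{proof}
By Theorem \ref{thm:Rellich}, an eigenfunction with eigenvalue in $\sigma(H)$ has finite support. This is impossible by \eqref{width}, applied to the perturbed operator.
\end{proof}

\begin{cor}
The spectral measure of every nonzero $f\in\CD$ has support equal to $\sigma(H)$.
\end{cor}
\begin{proof}
Suppose not. As $\sigma(H)$ has no isolated points, it contains infinitely many distinct points $\la_1,\la_2,\dots$ outside the support. For each of them $f\in(H-\la_i)\ell^2$, so $f\in(H-\la_i)\CD$ by Theorem \ref{thm:Rellich}. Partial fractions give $f\in\prod_{i\le m}(H-\la_i)\,\CD$ for every $m$. By \eqref{width}, the extreme columns of $f$ are then at distance at least $2m$ for every $m$, which is absurd.
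\end{proof}

\subsection{Extension to exponentially decaying impurities}

Let $\|\cdot\|_{\mathbb R/\Z}$ be the distance to the nearest integer, and put
\[
\beta(\alpha)=\limsup_{m\to\infty}\frac{-\log\|m\alpha\|_{\mathbb R/\Z}}{m}.
\]
Almost every $\alpha$ has $\beta(\alpha)=0$.

\begin{thm}\label{thm:exp}
Consider the square lattice with real $a$ and $b$, and let $\alpha$ be irrational with $\beta(\alpha)<\infty$. There is $\gamma>0$, depending only on $H$, with the following property. If $W:\Z^2\to\C$ satisfies
\[
|W(x,y)|\le Ce^{-\gamma(|x|+|y|)}
\]
for some $C$, then no point of $\sigma(H)$ is an eigenvalue of $H+W$.
\end{thm}
\begin{proof}
Fix the annulus $\mathbb A=\{\rho^{-1}<|z|<\rho\}$ given by Lemma \ref{lem:rational} in Appendix \ref{app:rational}. Let $C_\rho\ge1$ bound $\|M_x(z)^{\pm1}\|$ for $x\in\Z$, $z\in\mathbb A$ and $\la\in\sigma(H)$. We take $\gamma$ so that $e^\gamma>\rho$ and $\gamma_1=\gamma-\log C_\rho>0$. It will be increased once more in the last step. Suppose that $(H+W)u=\la u$, with $u\in\ell^2$ and $\la\in\sigma(H)$.

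{\it Reduction to two columns:} Put $f=-Wu=(H-\la)u$. Each column $f_x$ is holomorphic on $\mathbb A$ and is $O(e^{-\gamma|x|})$ there, uniformly. Apply \eqref{move} $|x|$ times to $f_x|x\rangle=\pi_x(f_x,0)$. This gives
\[
f_x|x\rangle=\pi_0\varphi^{(x)}+(\wt H-\la)g^{(x)} .
\]
Here $g^{(x)}$ is supported in the columns $|j|\le|x|$. The vector $\varphi^{(x)}$ and each column of $g^{(x)}$ are holomorphic on $\mathbb A$ and are $O(e^{-\gamma_1|x|})$ there. Summing over $x$, we get
\begin{equation}\label{red}
\pi_0\varphi=(\wt H-\la)(u-g),\qquad \sup_{\mathbb A}\|g_j\|=O(e^{-\gamma_1|j|}),
\end{equation}
with $\varphi$ holomorphic on $\mathbb A$.

{\it Vanishing of $\varphi$:} Let $K_x^{\rm an}$ be the space of holomorphic maps $v:\mathbb A\to\C^{2n}$ with $\pi_xv\in(\wt H-\la)\wt\CH$. Let $F_x(\zeta)$ now denote the space of their values at $\zeta\in\mathbb A$. The relations \eqref{F} hold as before.

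The set where $\dim F_0(\zeta)$ is not maximal lies in the zero set of a nonzero holomorphic minor. It is also invariant under $\zeta\mapsto q^n\zeta$, so it is empty. Thus $F_0$ is a holomorphic subbundle, locally spanned by elements of $K_0^{\rm an}$. By \eqref{F} it satisfies \eqref{inv}, so it is rational by Lemma \ref{lem:rational}.

Suppose $\varphi\neq0$. Then $F_0\ne0$, so $F_0$ has a nonzero polynomial section $v$. By a partition of unity, on $\T$ we can write $v$ as a finite sum $\sum_i\chi_iv_i$, with $v_i\in K_0^{\rm an}$ and $\chi_i$ continuous. Multiplication by $\chi_i$ commutes with $\wt H$, so $\pi_0v\in\wt\CD\cap(\wt H-\la)\wt\CH$. Theorem \ref{thm:Rellich}, applied to each summand of \eqref{grading}, gives $\pi_0v\in(\wt H-\la)\wt\CD$. But $\pi_0v$ is supported on two adjacent columns, so $v=0$ by \eqref{width}. This contradiction shows that $\varphi=0$.

{\it Unique continuation:} By \eqref{red} and Lemma \ref{lem:noev}, $u=g$. So the norms $m_x=\|u(x,\cdot)\|_{\ell^2(\Z)}$ are $O(e^{-\gamma_1|x|})$. For large $x$ we have $|W|\le1$ on column $x+1$. The eigenvalue equation on that column then gives $m_x\le C_0(m_{x+1}+m_{x+2})$, where $C_0$ depends only on $H$. Hence
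\[
m_x+m_{x+1}\le(C_0+1)^k\,(m_{x+k}+m_{x+k+1})\qquad\forall k\ge0 .
\]
Choose $\gamma$ so that $e^{\gamma_1}>C_0+1$. Letting $k\to\infty$ gives $m_x=0$ for all large $x$. Solving the equation from right to left then gives $u=0$.
\end{proof}

{\bf Remark 2.} \ The restrictions on $\beta(\alpha)$, on the lattice and on the amplitudes enter only through Lemma \ref{lem:rational}. We have not proved Theorem \ref{thm:exp} for $\beta(\alpha)=\infty$ or for the honeycomb lattice. Theorem \ref{thm:Rellich} and its corollaries hold in both cases.

\appendix

\section{Asymptotics of the transfer matrices}\label{app:asymp}

We treat the two ends of $\C^*$ together, using the notation
\[
(t,q_x,\hat B_x)=(z^{-1},q^{-x},B_x^*)\ \text{ at }\infty,\qquad (t,q_x,\hat B_x)=(z,q^{x},B_x)\ \text{ at }0 .
\]
By \eqref{M},
\[
M_x=t^{-1}M_x^-+M_x^0+O(t),\qquad M_x^{-1}=t^{-1}M'_x+O(1),
\]
where
\begin{align*}
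M_x^-(g,h)&=\big(-q_x\hat B_xA_{x-1}^{-1}g,\ 0\big),\\
M_x'(g,h)&=\big(0,\ -q_x\hat B_x(A_x^*)^{-1}h\big),\\
M_x^0(g,h)&=\big(h-(V_x-\la)A_{x-1}^{-1}g,\ -A_x^*A_{x-1}^{-1}g\big).
\end{align*}

We call certain sites \emph{active}. On the square lattice all sites are active. On the honeycomb lattice the active sites are those of $\Lambda_1$ at $\infty$, and those of $\Lambda_0$ at $0$. For the columns $x$ and $x+1$, write
\[
\C^{2n}=X_x\oplus Y_x\oplus N_x .
\]
Here $X_x$ is spanned by the active sites of column $x$, $Y_x$ by the active sites of column $x+1$, and $N_x$ by the inactive sites. Let ${\rm pr}_X$, ${\rm pr}_Y$ and ${\rm pr}_N$ be the projections. Each of the three spaces contains at most one site from each row modulo $n$. So $\Omega\oplus\Omega$ has simple spectrum on each of them.

Call an isomorphism of coordinate subspaces \emph{$c$-monomial} if it sends basis vectors to basis vectors multiplied by elements of $c\,\Gamma$. The formulas above give three properties.
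\begin{itemize}
\item[i)] $M_x^-$ is $q_x$-monomial from $X_{x-1}$ onto $X_x$, and it vanishes on $Y_{x-1}\oplus N_{x-1}$.
\item[ii)] $M'_x$ is $q_x$-monomial from $Y_x$ onto $Y_{x-1}$, and it vanishes on $X_x\oplus N_x$.
\item[iii)] ${\rm pr}_NM_x^0$ is $1$-monomial from $N_{x-1}$ onto $N_x$.
\end{itemize}
For i) and ii), note that $\hat B_xe_y\ne0$ exactly when $(x\pm1,y)$ are active. In that case $\hat B_xe_y$ is a multiple of $e_{y+1}$ at $\infty$ and of $e_{y-1}$ at $0$, and the corresponding site of column $x$ is active. Property iii) concerns only the honeycomb lattice. There $M_x^0$ fixes an inactive site $(x,y)$. It sends an inactive site $(x-1,y)$ to a $\Gamma$-multiple of the inactive site $(x+1,y)$, plus a multiple of the active site $(x,y)$.

\begin{lem}\label{lem:asymp}
Let $F_x$ be the subbundles of rank $r>0$ constructed in Section 3.3. The fibre $F_x^\circ$ at $t=0$ is a coordinate subspace. Let $p_x^\circ(t)$ be a holomorphic Pl\"ucker vector of $F_x$ near $t=0$, such that $p_x^\circ(0)$ is a wedge product of basis vectors. Then
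\begin{equation}\label{asymp}
\textstyle\big(\bigwedge^rM_x\big)\,p^\circ_{x-1}=\kappa_x\,(q_x/t)^{\varepsilon}\,(1+O(t))\,p^\circ_x ,
\end{equation}
where $\kappa_x\in\Gamma$ and the integer $\varepsilon$ does not depend on $x$.
\end{lem}
\begin{proof}
{\it Structure of the fibre:} If $v$ is a holomorphic section of $F_{x-1}$ near $t=0$, then $tM_xv$ is one of $F_x$. Hence $M_x^-F^\circ_{x-1}\subset F_x^\circ\cap X_x$, and i) gives
\[
\dim{\rm pr}_XF^\circ_{x-1}\le\dim(F^\circ_x\cap X_x)\le\dim{\rm pr}_XF^\circ_x .
\]
By \eqref{F} we have $F^\circ_{x+n}=F^\circ_x$, so all these inequalities are equalities. Therefore ${\rm pr}_XF_x^\circ=F_x^\circ\cap X_x$. Call this space $P^X_x$. Its dimension $\mu$ does not depend on $x$.

The same argument with $M_x^{-1}$ and ii) shows that ${\rm pr}_YF_x^\circ=F_x^\circ\cap Y_x$. Call this space $P_x^Y$. It has constant dimension $\nu$. It follows that
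\[
F_x^\circ=P^X_x\oplus P^Y_x\oplus P^N_x,\qquad P_x^N=F_x^\circ\cap N_x .
\]
By the last relation in \eqref{F}, $F_x^\circ$ is invariant under $\Omega\oplus\Omega$. So each of the three summands is a coordinate subspace.

{\it The determinant:} Choose holomorphic sections $v_i$ and $u_l$ of $F_{x-1}$ whose values at $t=0$ are the basis vectors of $P^X_{x-1}$ and $P^N_{x-1}$, respectively. Choose holomorphic sections $w_j$ of $F_x$ whose values at $t=0$ are the basis vectors of $P^Y_x$. By ii), the sections $v_i$, $tM_x^{-1}w_j$ and $u_l$ form a frame of $F_{x-1}$. Their wedge product is
\[
\kappa\,q_x^{\nu}\,(1+O(t))\,p^\circ_{x-1},\qquad \kappa\in\Gamma .
\]

The images of these sections under $M_x$ are $t^{-1}(tM_xv_i)$, $tw_j$ and $M_xu_l$. By i), the values of the $tM_xv_i$ at $t=0$ are the basis vectors of $P^X_x$, multiplied by elements of $q_x\Gamma$. The section $M_xu_l$ is holomorphic, because $M_x^-u_l(0)=0$. Its value at $t=0$ is
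\[
M^0_xu_l(0)+M_x^-u_l'(0)\in F_x^\circ,
\]
and the second term lies in $X_x$. By iii), the $N_x$-components of these values are $\Gamma$-multiples of distinct basis vectors. They lie in $P^N_x$, and they span it because $\dim P^N_x=r-\mu-\nu$. The wedge product of the images is therefore
\[
\kappa'\,t^{\nu-\mu}q_x^{\mu}\,(1+O(t))\,p^\circ_x,\qquad\kappa'\in\Gamma .
\]
This proves \eqref{asymp} with $\varepsilon=\mu-\nu$.
\end{proof}

\section{Rationality of invariant holomorphic subbundles}\label{app:rational}

In this appendix the hypotheses are those of Theorem \ref{thm:exp}. Put $\Phi=M_n\cdots M_1$. The diagonalization below is a special case of the local theory of $q$-difference equations with $|q|=1$ \cite{B92,DV09}. We give a proof because we need uniformity in $\la$.

\begin{lem}\label{lem:rational}
There is $\rho>1$, depending only on $H$, with the following property. Let $\la\in\sigma(H)$, and let $F$ be a holomorphic subbundle of the trivial bundle $\C^{2n}$ over $\{\rho^{-1}<|z|<\rho\}$ such that
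\begin{equation}\label{inv}
\Phi(z)F(z)=F(q^{-n}z).
\end{equation}
Then $F$ is rational, that is, the ratios of its Pl\"ucker coordinates are rational functions.
\end{lem}
\begin{proof}
We work at one of the two ends, in the coordinate $t$ of Appendix \ref{app:asymp}. The map $z\mapsto q^{-n}z$ becomes $t\mapsto Qt$, with $Q=q^{\pm n}$.

{\it Small divisors:} Euler's formal identity
\[
\sum_{m\ge0}\frac{t^m}{\prod_{i=1}^m(1-Q^{2i})}=\exp\sum_{m\ge1}\frac{t^m}{m(1-Q^{2m})}
\]
is used here as in \cite{HL46}. The series in the exponent converges near $t=0$, because $\beta(\alpha)<\infty$. Hence, for some constant $C_1$,
\begin{equation}\label{HL}
\prod_{i=1}^m|1-Q^{2i}|^{-1}\le C_1^m\qquad\forall m\ge1 .
\end{equation}

{\it Diagonalization:} Write $t^n\Phi=\sum_{j\ge0}\Psi_jt^j$ and $t^n\Phi^{-1}=\sum_{j\ge0}\Psi'_jt^j$. These are polynomials whose coefficients are bounded uniformly for $\la\in\sigma(H)$. A product of $n$ weighted cyclic shifts in the same direction is diagonal. So i) and ii) give
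\[
\Psi_0=q_1\cdots q_n\,(\Delta\oplus0),\qquad\Psi'_0=q_1\cdots q_n\,(0\oplus\Delta'),
\]
where $\Delta$ and $\Delta'$ are real, diagonal, invertible and independent of $\la$.

Let $e$ be a basis vector of the first summand $\C^n$, with $\Psi_0e=d\,e$. We look for $v=\sum_{m\ge0}v_mt^m$, with $v_0=e$, such that $\Phi(t)v(t)=d\,t^{-n}v(Qt)$. This is the recursion
\[
(dQ^m-\Psi_0)\,v_m=\sum_{j=1}^m\Psi_jv_{m-j},\qquad m\ge1 .
\]
The diagonal matrix $\Psi_0/d$ is real. For real $\xi$ we have $|Q^m-\xi|\ge|{\rm Im}\,Q^m|=\frac12|1-Q^{2m}|$. So the recursion has a unique solution, and
\[
\|v_m\|\le C\,|1-Q^{2m}|^{-1}\sum_{j<m}\|v_j\| .
\]
The numbers $h_m=\|v_m\|\prod_{i\le m}|1-Q^{2i}|$ then satisfy $h_m\le C\sum_{j<m}2^{m-1-j}h_j$, so they grow at most exponentially. By \eqref{HL}, the same is true of $\|v_m\|$, with constants independent of $\la$.

Now let $e$ be a basis vector of the second summand, with $\Psi'_0e=d'e$. We solve $\Phi(t)v(t)=t^nv(Qt)/d'$, with $v_0=e$. This is the recursion
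\[
(d'-Q^m\Psi'_0)\,v_m=\sum_{j=1}^mQ^{m-j}\Psi'_jv_{m-j},\qquad m\ge1,
\]
and the same estimate applies.

These $2n$ solutions are the columns of a matrix $G(t)=1+O(t)$. It is holomorphic and invertible on a disc $|t|<t_0<1$ that does not depend on $\la$, and
\[
\Phi(t)G(t)=G(Qt)\Theta(t),
\]
where $\Theta$ is diagonal and its diagonal entries are monomials in $t$. Take $\rho$ so that $\rho^{-1}<t_0$ at both ends.

{\it Extension of the subbundle:} On the annulus $\rho^{-1}<|t|<t_0$, the subbundle $F'=G^{-1}F$ satisfies $\Theta(t)F'(t)=F'(Qt)$. Let $\phi$ be the ratio of two Pl\"ucker coordinates of $F'$ that do not vanish identically. It is meromorphic and satisfies $\phi(Qt)=c\,t^k\phi(t)$ for some $c\in\C^*$ and $k\in\Z$.

The zeros and poles of $\phi$ form a discrete set invariant under an irrational rotation, so there are none. Comparing winding numbers gives $k=0$. The equation $Q^m=c$ has at most one integer solution, so the Laurent series of $\phi$ is a monomial. Hence the ratios of the Pl\"ucker coordinates of $F=GF'$ extend meromorphically to the disc $|t|<t_0$. This holds at both ends, so these ratios are meromorphic on the Riemann sphere, and therefore rational.
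\end{proof}

\section{Comparison between irrational and rational flux}

Irrationality of the flux cannot be dropped from Theorem \ref{thm:Rellich} or Corollary \ref{cor:local}, even at interior points of the spectrum. The following example uses the mechanism of \cite{Sh14}, in which one part of a reducible system propagates while another is evanescent.

\begin{propn}
On the square lattice let $\alpha=1/2$, $a=b=1$ and $V(x,y)=(-1)^x+(-1)^y$. Then $(0,2)\subset\sigma(H)$. Moreover, there is a real potential $W$, supported at the origin, such that $1$ is an eigenvalue of $H+W$.
\end{propn}
\begin{proof}
Let $H_0=H-V$. Its horizontal and vertical parts anticommute. Hence $\mathcal L=H_0^2$ is given by
\[
(\mathcal Lw)(x,y)=4w(x,y)+\sum_\pm\big(w(x\pm2,y)+w(x,y\pm2)\big).
\]
This operator preserves the functions supported on $Z_+=(2\Z)^2$, and those supported on $Z_-=(1,1)+(2\Z)^2$. It has spectrum $[0,8]$ on each of these two spaces.

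The potential $V$ equals $\pm2$ on $Z_\pm$ and vanishes on $\Lambda_1$. If $w$ is supported on $Z_\pm$, then $H_0w$ is supported on $\Lambda_1$, and
\begin{equation}\label{example}
(H-\la)(\la w+H_0w)=(\mathcal L\pm2\la-\la^2)\,w .
\end{equation}
For $0<\la<2$ we have $\la^2+2\la\in(0,8)$. So \eqref{example} with the lower sign turns a Weyl sequence of $\mathcal L$ at $\la^2+2\la$ into a Weyl sequence of $H$ at $\la$. Thus $(0,2)\subset\sigma(H)$.

Now take the upper sign, $\la=1$ and $w=(\mathcal L+1)^{-1}\delta_0$. Then $u=w+H_0w$ is square summable, $(H-1)u=\delta_0$, and $u(0)=w(0)>0$. With $W=-\delta_0/w(0)$ we get $(H+W)u=u$.
\end{proof}

By \eqref{width}, this eigenfunction has infinite support. The step of our proof that fails is Theorem \ref{thm:irr}: when $q$ is a root of unity, the relation $q^{nD}\in\Gamma$ no longer forces $D=0$.

\begin{thebibliography}{99}
\small
\bibitem{KV06} P. Kuchment and B. Vainberg, {\it On the structure of eigenfunctions corresponding to embedded eigenvalues of locally perturbed periodic graph operators}, Comm. Math. Phys. {\bf 268} (2006) 673--686.
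\bibitem{KV00} P. Kuchment and B. Vainberg, {\it On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial Differential Equations {\bf 25} (2000) 1809--1826.
\bibitem{K16} P. Kuchment, {\it An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. {\bf 53} (2016) 343--414.
\bibitem{GKT} D. Gieseker, H. Kn\"orrer and E. Trubowitz, {\it The Geometry of Algebraic Fermi Curves}, Academic Press, 1993.
\bibitem{L22} W. Liu, {\it Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues}, Geom. Funct. Anal. {\bf 32} (2022) 1--30.
\bibitem{IM14} H. Isozaki and H. Morioka, {\it A Rellich type theorem for discrete Schr\"odinger operators}, Inverse Probl. Imaging {\bf 8} (2014) 475--489.
\bibitem{AIM16} K. Ando, H. Isozaki and H. Morioka, {\it Spectral properties of Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e {\bf 17} (2016) 2103--2171.
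\bibitem{FLM} J. Fillman, W. Liu and R. Matos, {\it Algebraic properties of the Fermi variety for periodic graph operators}, J. Funct. Anal. {\bf 286} (2024) 110286.
\bibitem{FL26} M. Faust and W. Liu, {\it Generic irreducibility of Bloch varieties for periodic graph operators}, arXiv:2605.01212.
\bibitem{GL26} S. Ganguly and W. Liu, {\it Sharp decay thresholds for eigenvalues of discrete Schr\"odinger operators on $\Z^2$}, arXiv:2609.15908.
\bibitem{Sh14} S. P. Shipman, {\it Eigenfunctions of unbounded support for embedded eigenvalues of locally perturbed periodic graph operators}, Comm. Math. Phys. {\bf 332} (2014) 605--626.
\bibitem{H76} D. R. Hofstadter, {\it Energy levels and wave functions of Bloch electrons in rational and irrational magnetic fields}, Phys. Rev. {\bf B14} (1976) 2239--2249.
\bibitem{AJ09} A. Avila and S. Jitomirskaya, {\it The Ten Martini Problem}, Ann. of Math. {\bf 170} (2009) 303--342.
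\bibitem{BHJ19} S. Becker, R. Han and S. Jitomirskaya, {\it Cantor spectrum of graphene in magnetic fields}, Invent. Math. {\bf 218} (2019) 979--1041.
\bibitem{DFVR} S.-S. Diop, L. Fritz, M. Vojta and S. Rachel, {\it Impurity bound states as detectors of topological band structures revisited}, arXiv:2003.09498.
\bibitem{WZ94} P. B. Wiegmann and A. V. Zabrodin, {\it Bethe-ansatz for the Bloch electron in magnetic field}, Phys. Rev. Lett. {\bf 72} (1994) 1890--1893.
\bibitem{FK95} L. D. Faddeev and R. M. Kashaev, {\it Generalized Bethe ansatz equations for Hofstadter problem}, Comm. Math. Phys. {\bf 169} (1995) 181--191.
\bibitem{vdPS} M. van der Put and M. F. Singer, {\it Galois Theory of Linear Differential Equations}, Springer, 2003, Chapter 4.
\bibitem{APP98} S. A. Abramov, P. Paule and M. Petkov\v sek, {\it $q$-Hypergeometric solutions of $q$-difference equations}, Discrete Math. {\bf 180} (1998) 3--22.
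\bibitem{N11} G. Niccoli, {\it Completeness of Bethe Ansatz by Sklyanin SOV for cyclic representations of integrable quantum models}, JHEP {\bf 03} (2011) 123.
\bibitem{DS84} F. Delyon and B. Souillard, {\it Remark on the continuity of the density of states of ergodic finite difference operators}, Comm. Math. Phys. {\bf 94} (1984) 289--291.
\bibitem{B92} J.-P. B\'ezivin, {\it Sur les \'equations fonctionnelles aux $q$-diff\'erences}, Aequationes Math. {\bf 43} (1992) 159--176.
\bibitem{DV09} L. Di Vizio, {\it Local analytic classification of $q$-difference equations with $|q|=1$}, J. Noncommut. Geom. {\bf 3} (2009) 125--149.
\bibitem{HL46} G. H. Hardy and J. E. Littlewood, {\it Notes on the theory of series (XXIV): a curious power-series}, Proc. Cambridge Philos. Soc. {\bf 42} (1946) 85--90.
\end{thebibliography}

\end{document}
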